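\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{qst}[dfn]{Question}
\newtheorem*{clm}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ac}{\operatorname{ac}}

\title{Distal expansions of ordered abelian groups and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which structures are reducts of distal structures.
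We prove that every ordered abelian group has a distal expansion, as conjectured by Aschenbrenner, Chernikov, Gehret, and Ziegler.
It follows that a nontrivially valued henselian field has a distal expansion exactly when it is finitely ramified and its residue field has one.
We then show that every module, and more generally every one-based group, has a distal expansion.
In the other direction, we bound the number of finite structures that a distal structure can define uniformly.
This yields an $\omega$-stable one-based theory with no distal expansion, although all its definable relations have the strong Erd\H{o}s--Hajnal property.
\end{abstract}

\tableofcontents

\section{Introduction}

Simon \cite{Simon} singled out the \emph{distal} theories as the NIP theories that show no stable behavior.
They include the o-minimal theories, Presburger arithmetic, and the theories of the $p$-adic fields.
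Their definable relations obey strong combinatorial laws, among them the strong Erd\H{o}s--Hajnal property and improved Zarankiewicz bounds \cite{CSt,CGS}.

Much work has gone into recognizing distal structures.
Hieronymi and Nell \cite{HN} treated expansions of the real field.
Okura \cite{Okura} recently used `variable separation' to prove that $(\Z;<,+,R)$ and $(\Q_p;+,\cdot,p^\Z,p^R)$ are distal for almost sparse $R$.

The combinatorial laws pass to reducts, while distality does not.
One therefore wants to know which structures \emph{have a distal expansion}, meaning that some elementarily equivalent structure can be expanded to a distal one.
Chernikov and Starchenko \cite{CSt} showed that infinite fields of positive characteristic have none, because the strong Erd\H{o}s--Hajnal property fails in them.
Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ} reduced the problem for henselian valued fields to the residue field and the value group.
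They conjectured that the value group is never an obstacle \cite[\S3]{ACGZ}.

We prove the following.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item Every ordered abelian group has a distal expansion.
\item Every module has a distal expansion. So does every one-based group, with arbitrary additional structure keeping it one-based.
\item There is an $\omega$-stable one-based theory which has no distal expansion, although all its definable relations have the strong Erd\H{o}s--Hajnal property.
\end{enumerate}
\end{thm*}

The first statement is the conjecture above.
It removes the value group from the classification of henselian valued fields with distal expansions (Corollary~\ref{cor:fields}).
It also leaves Shelah's conjecture as the only unproved hypothesis in the classification of NIP fields with distal expansions proposed in \cite[\S6]{ACGZ}.
The second statement puts no restriction on the ring or the module.
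The third shows that the second cannot be extended from groups to theories, and that the strong Erd\H{o}s--Hajnal property does not characterize the reducts of distal structures.

Chapter~\ref{chp:Ds} gives a criterion for distality, which is a finitary form of Okura's variable separation.
In Chapter~\ref{chp:OAG} we eliminate quantifiers for an abelian structure with a chain of pure substructures, and apply the result twice to obtain (1).
Chapter~\ref{chp:Mod} proves (2) by placing a generic valuation on every sort of a module and on every definable quotient group.
Chapter~\ref{chp:Neg} proves (3) by a counting argument.

\subsection{Notation}

Structures are many-sorted, variables are finite tuples, and `definable' means definable without parameters unless we say otherwise.
Logarithms are to base $2$.

An \emph{abelian structure} is a family of abelian groups, its sorts, together with homomorphisms from finite products of sorts to sorts.
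Modules are examples.
Predicates for subgroups can be included by adding the quotient maps.
A \emph{pp-formula} is an existentially quantified conjunction of equations, and a \emph{pp-subgroup} is a subgroup defined by one.
If $C(x,z)$ is a pp-formula, then $C(a)$ denotes the set of solutions of $C(a,z)$.
This set is empty or a coset of $C(0)$.

\section{Distality}
\label{chp:Ds}

\subsection{Generalities on distality}

We use the description of distality by strong honest definitions.
We state it for classes of structures, since uniformity will matter.

\begin{dfn}\label{dfn:distal}
Let $\K$ be a class of $L$-structures.
A formula $\varphi(x;y)$ is \emph{distal} in $\K$ if there is a finite set $\Theta$ of formulas $\theta(x;y_1,\dots,y_k)$ with the following property.
For every $M\in\K$, $a\in M^x$, and nonempty finite $B\subseteq M^y$, there is a set $\Delta=\theta(M;b_1,\dots,b_k)$, with $\theta\in\Theta$ and $b_i\in B$, such that:
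\begin{itemize}
\item $a\in\Delta$;
\item for each $b\in B$, the truth value of $\varphi(x;b)$ is constant on $\Delta$.
\end{itemize}
We call $\Delta$ a \emph{cell} for $\varphi$ at $(a,B)$.
The class $\K$ is \emph{distal} if every formula is distal in $\K$.
\end{dfn}

A distal formula has at most $|\Theta||B|^k$ realized types over $B$, so it is NIP.

\begin{fct}[{\cite[Theorem 21]{CSi}; see also \cite[\S2]{CGS}}]
A structure $M$ is distal in the sense of \cite{Simon} if and only if the class $\{M\}$ is distal.
In particular, $(\Q;+,<,1)$ and $(\Z;+,<)$ satisfy Definition~\ref{dfn:distal}.
\end{fct}

\begin{dfn}
A class $\K$ \emph{has a distal expansion} if there is a distal class $\K^+$, in a larger language with possibly more sorts, such that every member of $\K$ is elementarily equivalent to a reduct of a member of $\K^+$.
\end{dfn}

\begin{rmk}\label{rmk:basic}
The property required of $\Theta$ is a first-order scheme, so we may close a distal class under elementary equivalence.
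Distality is preserved by naming constants and by passing to the full induced structure on a definable set or a family of sorts.
Thus the additional sorts can always be discarded.
A finite union of classes with distal expansions has one: use disjoint languages for the expansions and interpret unused symbols trivially.
\end{rmk}

\begin{lem}\label{lem:closure}
The following hold in any class $\K$.
\begin{enumerate}
\item A formula involving only $x$ or only $y$ is distal. Boolean combinations of distal formulas are distal.
\item If $\varphi(u;w)$ is distal and $r,s$ are definable functions, then $\varphi(r(x);s(y))$ is distal.
\item Let $z$ and $z'$ each consist of $m$ copies of $y$. Let $\alpha(x,z;y,z')$ and $\beta(x,z;y,z')$ be distal, and suppose that $\alpha(x,z;y,z)$ implies $\varphi(x;y)\leftrightarrow\beta(x,z;y,z)$. Suppose that for all $a$ and all nonempty finite $B$ there is $c\in B^m$ such that $\alpha(a,c;b,c)$ holds for every $b\in B$. Then $\varphi$ is distal.
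\end{enumerate}
\end{lem}

\begin{proof}
For (1), the first assertion is clear, and the second follows by intersecting cells.
For (2), pull back along $r$ a cell at $(r(a),s(B))$.
For (3), let $\Delta$ be the intersection of cells for $\alpha$ and $\beta$ at $((a,c),B\times\{c\})$.
Then $\{x\mid (x,c)\in\Delta\}$ is a cell for $\varphi$ at $(a,B)$.
\end{proof}

\begin{lem}\label{lem:orders}
The following classes are distal:
\begin{enumerate}
\item any class in which each sort has bounded finite size;
\item the class of all linear orders with unary predicates from a fixed language.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the set $B$ has bounded size, so the $\varphi$-type of $a$ over $B$ is itself a cell.

For (2), the formulas $x<y$ and $y<x$ are distal: use a point of $B$ or a gap between points of $B$.
Fix finitely many predicates and a quantifier rank $k$.
By an Ehrenfeucht--Fra\"iss\'e game, the rank $k$ theory of a concatenation of orders is determined by the rank $k$ theories of the pieces.
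Hence every formula is a Boolean combination of formulas in one variable, inequalities, and formulas of the form `$x<y$ and the interval $(x,y)$ satisfies $\sigma$'.
For the last kind, let $\sigma$ have rank $k$ and take a cell for $x<y$ at $(a,B)$.
If $B$ has a least element $b_0>a$, intersect this cell with the set of $x<b_0$ such that $(x,b_0)$ and $(a,b_0)$ have the same rank $k$ theory.
The result is a cell.
The case with the roles of $x$ and $y$ exchanged is symmetric.
\end{proof}

\subsection{Criterion for distality}

Suppose that each member of $\K$ has a distinguished part $\R$, given by some of the sorts and some of the symbols on those sorts.
Formulas in this smaller language are \emph{$\R$-formulas}.

\begin{dfn}
Let $A$ be a definable abelian group.
A definable map $\rho$ from $A$ to a product of sorts of $\R$ is a \emph{leading term map} if there are a partial operation $\oplus$, given by an $\R$-formula, and a function $|\cdot|$ from $A$ to a linear order such that for all $u,w\in A$:
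\begin{itemize}
\item if $\rho(u)\oplus\rho(w)$ is defined, then it equals $\rho(u+w)$;
\item otherwise $|u+w|<|u|$.
\end{itemize}
\end{dfn}

A homomorphism to an $\R$-definable group is an example.
The next statement separates the variables of a leading term by translating to a well-chosen parameter.
The same idea is used with indiscernible sequences in \cite[\S\S2.2, 4.4]{Okura}, and similar criteria appear in \cite{HN,ACGZ}.

\begin{prop}\label{prop:criterion}
Suppose that the class of parts $\R$ is distal.
Let $\rho_1,\dots,\rho_n$ be leading term maps, and let $\psi$ be an $\R$-formula.
Then
\[
\varphi(u,\xi;w,\eta):=\psi\bigl(\rho_1(u_1+w_1),\dots,\rho_n(u_n+w_n),\xi,\eta\bigr)
\]
is distal in $\K$.
\end{prop}

\begin{proof}
Let $\alpha$ say that all the expressions
\[
\rho_i(u_i+z_i)\oplus\rho_i(w_i-z_i')\qquad(1\le i\le n)
\]
are defined.
Let $\beta$ say in addition that $\psi$ holds of their values and $\xi,\eta$.
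By Lemma~\ref{lem:closure}(2), both are distal as formulas in $(u,\xi,z;w,\eta,z')$.
When $z=z'$ and $\alpha$ holds, $\beta$ is equivalent to $\varphi$.

Given $a$ and $B$, choose for each $i$ an element of $B$ whose $w_i$-component $c_i$ minimizes $|a_i+c_i|$.
If $\rho_i(a_i+c_i)\oplus\rho_i(b_i-c_i)$ were undefined for some $b\in B$, we would have $|a_i+b_i|<|a_i+c_i|$.
So Lemma~\ref{lem:closure}(3) applies.
\end{proof}

\begin{rmk}\label{rmk:Robinson}
Suppose that the part $\R$ of $M$ is elementarily equivalent to a reduct of $\R^+$, whose new sorts and symbols do not occur in $M$.
By Robinson's joint consistency theorem, $\mathrm{Th}(M)\cup\mathrm{Th}(\R^+)$ has a model.
\end{rmk}

\subsection{Bundles}

Let $\Sigma$ be a linear order and $(M_H)_{H\in\Sigma}$ a family of $L$-structures.
The associated \emph{bundle} has the sort $(\Sigma,<)$ and, for each sort of $L$, the disjoint union of that sort over all $H$.
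It carries the projections to $\Sigma$, and the symbols of $L$ are interpreted fiberwise as relations.

\begin{lem}\label{lem:bundle}
If $\K$ has a distal expansion, then so does the class of all bundles with fibers in $\K$.
\end{lem}

\begin{proof}
For each sentence $\sigma$, add to $\Sigma$ a unary predicate for $\{H\mid M_H\models\sigma\}$.
A \emph{base formula} is a formula of this colored order, applied to the base points of the variables.
A \emph{fiber formula} says that certain variables lie in a common fiber and satisfy a given formula there.

Every formula is equivalent to a Boolean combination of base and fiber formulas, by a translation that does not depend on the bundle.
This is a case of the Feferman--Vaught theorem \cite{FV}, and we recall the argument.
To eliminate $\exists y$ from a conjunction, split into cases according to which base points coincide.
Then merge the fiber formulas into one for each group of variables.
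If $y$ is a variable of sort $\Sigma$, it occurs only in the base formula.
If $y$ shares a fiber with another fiber variable, quantify inside that fiber.
Otherwise the satisfiability of its fiber formula is a color of the base point, and we quantify over the base point.

In particular, replacing the fibers by elementarily equivalent structures does not change the theory of the bundle.
So we may assume that $\K$ itself is distal.

Base formulas are distal by Lemma~\ref{lem:orders}.
Let $\varphi(x;y)$ be a fiber formula in which both $x$ and $y$ occur.
Let $\delta(x;y)$ be the base formula saying that the variables of $\varphi$ lie in a common fiber.
Given $a$ and $B$, put $B'=\{b\in B\mid\delta(a;b)\}$ and take a cell for $\delta$ at $(a,B)$.
If $B'\neq\emptyset$, intersect it with a cell at $(a,B')$ computed in that common fiber.
This gives a cell for $\varphi$.
\end{proof}

\section{Ordered abelian groups}
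\label{chp:OAG}

Gurevich and Schmitt \cite{GS} proved that every ordered abelian group has NIP.
Such a group need not be distal: when its spines are finite, it is distal exactly when $G/pG$ is finite for every prime $p$ \cite[\S3]{ACGZ}.

The groups $\bigcap_{H'\supsetneq H}(H'+mG)$ used below come from the work of Gurevich and Schmitt and of Cluckers and Halupczok \cite{CH}.
We do not use their quantifier elimination.
We need instead a version that remains valid after the quotients of these groups are expanded.
We prove it for a general chain in Sections~\ref{sec:filt} and~\ref{sec:QE}, expand the quotients in Section~\ref{sec:ribs}, and conclude in Section~\ref{sec:OAGdistal}.

\subsection{Filtered abelian structures}
\label{sec:filt}

A substructure $H$ of an abelian structure $\A$ is \emph{pure} if every solution of a pp-formula in $\A/H$ lifts to a solution in $\A$.
Direct summands are pure.
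A subgroup $H$ of an abelian group $G$ is pure if $G/H$ is torsion-free.
Indeed, a solution and its witnesses generate a free subgroup of $G/H$, and this subgroup lifts to $G$.

\begin{dfn}
A \emph{filtration} of $\A$ is a chain $\Sigma$ of pure substructures which contains $0$ and $\A$ and is closed under unions.
For a pp-formula $\phi$ and $H\in\Sigma$, write $\phi+H$ for $\phi(\A)+H$, taken in the appropriate product of sorts, and put
\[
R_{\phi,H}=\Bigl(\,\bigcap_{H'\in\Sigma,\ H'\supsetneq H}(\phi+H')\Bigr)\Big/(\phi+H).
\]
For $H=\A$ this group is $0$.
The \emph{rib} at $H$ is the abelian structure with sorts $R_{\phi,H}$.
It has a map $R_{\phi,H}\to R_{\phi',H}$ for each tuple of terms $t$ such that $\phi(x)\to\phi'(t(x))$ holds in all abelian structures of the language.
Let $\R$ be the bundle of ribs over $(\Sigma,\subseteq)$.
\end{dfn}

For $x\notin\phi(\A)$, let $|x|_\phi$ be the largest $H\in\Sigma$ with $x\notin\phi+H$.
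It exists because $\Sigma$ is closed under unions.
For $x\in\phi(\A)$, let $|x|_\phi=0$.
In both cases, with $H=|x|_\phi$, define
\[
\rho_\phi(x)=(H,\ x+\phi+H)\in\R .
\]
Every value $(H,r)$ of $\rho_\phi$ has $r\ne0$ or $H=0$.
For any $H\in\Sigma$ and $r\in R_{\phi,H}$, the definitions give
\begin{equation}\label{eq:member}
x\in r\iff \rho_\phi(x)=(H,r),\ \text{ or }\ r=0\text{ and }|x|_\phi\subsetneq H.
\end{equation}

\begin{lem}\label{lem:leading}
Each $\rho_\phi$ is a leading term map.
\end{lem}

\begin{proof}
If $H\ne H'$, let $(H,r)\oplus(H',r')$ be the pair with the larger first entry.
Let $(H,r)\oplus(H,r')=(H,r+r')$ if $r+r'\ne0$ or $H=0$.
In these cases $\oplus$ computes $\rho_\phi(u+w)$ from $\rho_\phi(u)$ and $\rho_\phi(w)$.
In the remaining case $H\neq0$ and $u+w\in\phi+H$, so $|u+w|_\phi\subsetneq H=|u|_\phi$.
\end{proof}

\subsection{Quantifier elimination}
\label{sec:QE}

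\begin{lem}\label{lem:elim}
Let $t_1,\dots,t_n$ be tuples of terms in $(x,y)$, and let $\phi_1,\dots,\phi_n$ be pp-formulas.
Then
\begin{equation}\label{eq:system}
\exists y\ \bigwedge_{i=1}^n\rho_{\phi_i}(t_i(x,y))=(H_i,r_i)
\end{equation}
is equivalent to an $\R$-formula applied to the variables $(H_i,r_i)$ and to finitely many values $\rho_\phi(s(x))$, where the $s$ are tuples of terms.
The same formula works for all filtered structures of the language.
\end{lem}

\begin{proof}
We may assume that $r_i\ne0$ or $H_i=0$ for each $i$, since otherwise \eqref{eq:system} is false.
Splitting into cases, we may also assume that $H_1\subseteq\dots\subseteq H_n$.
Choose $e_i\in r_i$.
By \eqref{eq:member}, the $i$-th condition says that $t_i(x,y)-e_i\in\phi_i+H_i$.

\begin{clm}
The system has a solution if and only if for each $j$ there is $y_j$ with
\[
t_i(x,y_j)-e_i\in\phi_i+H_j\qquad\text{for all }i\le j.
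\]
\end{clm}

Necessity is clear.
For sufficiency, we find by downward induction on $j$ an element $y$ such that
\[
t_i(x,y)-e_i\in\phi_i+H_{\max(i,j)}\qquad\text{for all }i.
\]
For $j=n$ take $y_n$.
Suppose that $y$ works for $j+1$.
Then the image of $y_j-y$ in $\A/H_{j+1}$ satisfies the pp-formula $\bigwedge_{i\le j}\phi_i(t_i(0,\cdot))$.
By purity, $y_j-y=u+g$, where $u$ satisfies this formula in $\A$ and $g\in H_{j+1}$.
Consider $y+g=y_j-u$.
The first expression shows that it satisfies the conditions with $i>j$.
The second shows that it satisfies those with $i\le j$ modulo $H_j$.
So it works for $j$, and the case $j=1$ proves the claim.

Now let $\phi^j(w_1,\dots,w_j)$ be the pp-formula $\exists y\bigwedge_{i\le j}\phi_i(w_i+t_i(0,y))$.
Put $s_j(x)=(t_i(x,0))_{i\le j}$.
The $j$-th condition of the claim says that
\[
s_j(x)\in(e_1,\dots,e_j)+\phi^j+H_j .
\]
The inclusion of the $i$-th coordinate induces a rib map $R_{\phi_i,H_j}\to R_{\phi^j,H_j}$.
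If $H_i\subsetneq H_j$, then $e_i\in\phi_i+H_j$.
So the coset on the right is an element of $R_{\phi^j,H_j}$, namely the sum of the images of those $r_i$ with $i\le j$ and $H_i=H_j$.
By \eqref{eq:member}, the condition is an $\R$-formula in $\rho_{\phi^j}(s_j(x))$ and the $(H_i,r_i)$.
\end{proof}

\begin{thm}\label{thm:chain}
Consider a class of filtered abelian structures in a fixed language, whose ribs may carry additional structure.
If the class of all their ribs has a distal expansion, then so does the class of structures $(\A,\R,(\rho_\phi)_\phi)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:bundle} and Remark~\ref{rmk:Robinson}, we may pass to elementarily equivalent structures in which $\R$ is expanded to a member $\R^+$ of a fixed distal class.
The conclusions of Lemmas~\ref{lem:leading} and~\ref{lem:elim} are first-order, so they still hold.

Consider the formulas
\[
\psi\bigl(\rho_{\phi_1}(t_1(x)),\dots,\rho_{\phi_n}(t_n(x)),\xi\bigr),
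\]
where $\psi$ is an $\R^+$-formula.
Up to equivalence they include the atomic formulas, since $t(x)=0$ is expressed by $\rho_\phi(t(x))=(0,0)$ with $\phi$ the formula $w=0$.
They are closed under Boolean operations and under quantifiers over $\R^+$.
For a variable $y$ of $\A$, rewrite $\exists y\,\psi$ as
\[
\exists\zeta\,\Bigl(\psi(\zeta,\xi)\wedge\exists y\bigwedge_i\rho_{\phi_i}(t_i(x,y))=\zeta_i\Bigr)
\]
and apply Lemma~\ref{lem:elim}.
Thus every formula has the displayed form, uniformly in the structure.

Terms are additive, so $t(x,y)=t(x,0)+t(0,y)$.
Proposition~\ref{prop:criterion} and Lemma~\ref{lem:closure}(2) now show that every formula is distal.
\end{proof}

\subsection{Expanding the ribs}
\label{sec:ribs}

For an abelian group $Q$, let $Q[m]$ be the kernel of multiplication by $m$.
Let $\mathbf F(Q)$ be the abelian structure with sorts $Q[m]$ for $m\ge1$, and with the maps $Q[m]\to Q[m']$ given by multiplication by integers $j$ such that $m\mid jm'$.

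\begin{lem}\label{lem:torsion}
The class of all structures $\mathbf F(Q)$ has a distal expansion.
\end{lem}

\begin{proof}
By Szmielew's theorem \cite{Sz}, $Q$ is elementarily equivalent to a direct sum of groups of the forms $\Z/p^k\Z$, $\Z(p^\infty)$, $\Z_{(p)}$, and $\Q$.
The torsion-free summands do not affect $\mathbf F$.
Hence $\mathbf F(Q)\equiv\bigoplus_{i<\alpha}\mathbf F(C_i)$ for an ordinal $\alpha$ and nonzero torsion groups $C_i$ with $|C_i[m]|\le m$ for all $m$.

Filter this sum by the direct summands $\bigoplus_{i<\beta}\mathbf F(C_i)$ for $\beta\le\alpha$.
For $\beta<\alpha$, each sort of the rib at $\beta$ is a quotient of a fixed finite product of the groups $C_\beta[m]$.
Its size is therefore bounded independently of $Q$ and $\beta$.
Apply Lemma~\ref{lem:orders}(1) and Theorem~\ref{thm:chain}.
\end{proof}

For a torsion-free group $D$, the map $x\mapsto x\otimes\frac1m$ identifies $D/mD$ with $(D\otimes\Q/\Z)[m]$.
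If $m'\mid km$, it turns the map $D/mD\to D/m'D$, $x\mapsto kx$, into multiplication by $km/m'$.
So the groups $D/mD$ for $m\geq1$, with these maps, form the structure $\mathbf F(D\otimes\Q/\Z)$.

\begin{lem}\label{lem:arch}
Consider the structures consisting of a nonzero archimedean ordered group $D$, the structure $\mathbf F(D\otimes\Q/\Z)$, and the projections $\pi_m:D\to D/mD$.
This class has a distal expansion.
\end{lem}

\begin{proof}
If $D$ is discrete, then $D\cong\Z$ and the structure is distal.
So assume that $D$ is dense.
Then every coset of every $mD$ with $m\geq1$ is dense in $D$.
By Lemma~\ref{lem:torsion} and Remark~\ref{rmk:Robinson}, pass to an elementarily equivalent structure in which the part $\mathbf F$ is expanded to a member $\mathbf F^+$ of a fixed distal class.
The density of the cosets is retained.

We show that every formula is a Boolean combination of inequalities $t(x)>0$ and formulas $\psi(\pi_m(x),\xi)$, with $\psi$ an $\mathbf F^+$-formula.
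Several moduli can be replaced by a common multiple.
So it suffices to eliminate $\exists y$ from a conjunction of $\psi(\pi_m(x),\pi_m(y),\xi)$ with conditions $ky=t(x)$, $ky<t(x)$, and $ky>t(x)$, having a common coefficient $k\ge1$.

Suppose that an equation $ky=t(x)$ occurs.
Multiplication by $k$ embeds $D/mD$ in $D/kmD$, so both the existence of $y$ and the value $\pi_m(y)$ can be read from $\pi_{km}(t(x))$.
In the other conditions we substitute $t(x)$ for $ky$.
Suppose that no equation occurs.
By density, a solution exists exactly when every lower bound is less than every upper bound and $\exists\eta\,\psi(\pi_m(x),\eta,\xi)$ holds.

Both kinds of formula are distal by Lemmas~\ref{lem:closure} and~\ref{lem:orders}.
\end{proof}

\subsection{Distality and valued fields}
\label{sec:OAGdistal}

\begin{thm}\label{thm:OAG}
The class of all ordered abelian groups has a distal expansion.
\end{thm}

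\begin{proof}
Let $G$ be an ordered abelian group.
Regard it as a pure abelian group, filtered by the chain of all its convex subgroups.
For $m\ge0$, write $R_{m,H}$ for the sort of the rib at $H$ given by the pp-formula $m\mid x$.
The group $R_{0,H}$ is zero or archimedean, and we add its order to the rib.
The order of $G$ is then definable: $x>0$ exactly when the leading term of $x$ in the sort $R_0$ is positive.
By Theorem~\ref{thm:chain}, it suffices to show that the class of all these ribs has a distal expansion.

Let $\phi$ be a pp-formula in $n$ variables, and put $E=\Z^n/\phi(\Z)$.
Since $G$ is torsion-free, $\phi(G)=\phi(\Z)\otimes G$.
Hence $G^n/(\phi+H)=E\otimes(G/H)$, naturally in $E$ and $H$.
Fix a decomposition of each $E$ into cyclic groups.
Then each sort of the rib is a product of sorts $R_{m,H}$.
Each rib map is a matrix of maps $R_{m,H}\to R_{m',H}$, $x\mapsto kx$, with $m'\mid km$.
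These descriptions do not depend on $G$ or $H$, so we need only consider the sorts $R_{m,H}$ and these maps.
There are two cases.

\emph{Case 1: $R_{0,H}\ne0$.}
There is a least convex subgroup $H^+\supsetneq H$, and $D=R_{0,H}=H^+/H$.
For $m\geq1$ we have
\[
R_{m,H}=(H^++mG)/(H+mG)\cong D/mD.
\]
These ribs are covered by Lemma~\ref{lem:arch}.

\emph{Case 2: $R_{0,H}=0$.}
Let $Q$ be the intersection, over all convex $H'\supsetneq H$, of the kernels of
\[
(G/H)\otimes\Q/\Z\longrightarrow(G/H')\otimes\Q/\Z .
\]
The identification preceding Lemma~\ref{lem:arch} gives $R_{m,H}\cong Q[m]$ for $m\geq1$, compatibly with the maps.
These ribs are covered by Lemma~\ref{lem:torsion}.
\end{proof}

A valued field $(K,v)$ is \emph{finitely ramified} if for each $n\ge1$ only finitely many values lie between $0$ and $v(n)$.

\begin{fct}[{\cite[Main Theorem]{ACGZ}}]
A henselian valued field with nonzero value group has a distal expansion if and only if it is finitely ramified and both its value group and its residue field have distal expansions.
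\end{fct}

\begin{cor}\label{cor:fields}
A henselian valued field with nonzero value group has a distal expansion if and only if it is finitely ramified and its residue field has a distal expansion.
In particular, the Hahn fields $\mathbb R((t^\Gamma))$, $\mathbb C((t^\Gamma))$, and $\Q_p((t^\Gamma))$ have distal expansions for every ordered abelian group $\Gamma$.
\end{cor}

\section{Modules and one-based groups}
\label{chp:Mod}

A module is stable, so an infinite one is never distal.
It is a familiar observation that a valuation with finite residue groups can restore distality in positive characteristic; see \cite{BM} for an application.
A general module need not have any such valuation compatible with its scalars.
We therefore choose the valuation generically, in the spirit of the generic predicates of \cite{CP} and the generic derivations of \cite{FK}.

Fix an abelian structure $\A_0$.
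Add a sort for each quotient of a finite product of sorts by a pp-subgroup, and name all pp-definable homomorphisms.
Then every pp-subgroup of a product of sorts is the kernel of a definable homomorphism to a sort.
Let $\T=\Q/\Z$.
We use two standard facts: homomorphisms to powers of $\T$ extend from subgroups, and every abelian group embeds in a power of $\T$.

\subsection{Generic characters}

Let $A_1,\dots,A_n$ be sorts, with repetitions allowed.
Call $\lambda\in\Z^n$ \emph{homogeneous} if all the indices in its support belong to the same sort.
Then $\lambda(z)=\sum_i\lambda_iz_i$ is a homomorphism from $\prod_iA_i$ to that sort.
For a pp-subgroup $H\le\prod_iA_i$, let $N(H)\le\Z^n$ be generated by the homogeneous $\lambda$ such that $\lambda(H)$ is finite.
This group is the direct sum of its homogeneous parts, and it does not change in elementary extensions.
Every homogeneous element of $N(H)$ has finite image on $H$.

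\begin{lem}\label{lem:generic}
There are $\A\succeq\A_0$, a set $J$, a limit ordinal $\kappa$, and a homomorphism $h:A\to\T^{J\sqcup\kappa}$ on each sort $A$ of $\A$, such that:
\begin{enumerate}
\item the $J$-part of $h$ is injective on each sort of $\A_0$, and the $\kappa$-part is injective on each sort of $\A$;
\item if $H\le\prod_{i\le n}A_i$ is a pp-subgroup, $\beta<\kappa$, and $d\in(\T^{J\sqcup\beta})^n$ satisfies $\sum_i\lambda_id_i=0$ for all $\lambda\in N(H)$, then there is $u\in H$ with $h(u_i)|_{J\sqcup\beta}=d_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $J$, an ordinal $\kappa_0$, and $h$ on $\A_0$ with values in $\T^{J\sqcup\kappa_0}$, so that both parts are injective.

We first show how to satisfy one instance $(H,d)$ of (2), given a model $\mathbf B$ on which $h$ is defined with values in $\T^{J\sqcup\beta}$.
Let $H'$ be the subgroup of $H$ killed by the homogeneous elements of $N(H)$.
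It is a pp-subgroup of finite index in $H$, since $N(H)$ is finitely generated.
For homogeneous $\lambda\notin N(H)$, the kernel of $\lambda$ has infinite index in $H'$.
By Neumann's lemma, finitely many cosets of such kernels cannot cover $H'$.
So in some $\mathbf B'\succeq\mathbf B$ there is $u\in H'$ with $\lambda(u)\notin\mathbf B$ for all homogeneous $\lambda\notin N(H)$.

In each sort, the only linear relations among the $u_i$ over $\mathbf B$ are now the equations $\lambda(u)=0$ with $\lambda\in N(H)$.
So $h$ extends by $h(u_i)=d_i$, and then extends to all of $\mathbf B'$.

Given $\A_j$ and $\kappa_j$, repeat this step transfinitely to obtain $\A_{j+1}\succeq\A_j$ satisfying all instances with $\beta=\kappa_j$.
Then append new coordinates, indexed by $[\kappa_j,\kappa_{j+1})$ with $\kappa_{j+1}>\kappa_j$, which embed each sort of $\A_{j+1}/\A_j$ in a power of $\T$.
These coordinates vanish on $\A_j$, and the ordinal part of $h$ is now injective on $\A_{j+1}$.
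Take $\A=\bigcup_{j<\omega}\A_j$ and $\kappa=\sup_j\kappa_j$.
An instance with any $\beta<\kappa$ follows from one with $\beta=\kappa_j$ by extending $d$ with zeros.
\end{proof}

Identify $\T$ with $[0,1)\cap\Q$.
Let $\R$ be the disjoint union of $(\kappa+1;<)$ and $(\Q;+,<,1)$.
Every formula of $\R$ is a Boolean combination of formulas of the two parts, so $\R$ is distal.

For $z\neq0$ in a sort of $\A$, let $v(z)$ be the least $\gamma<\kappa$ with $h(z)(\gamma)\ne0$, and let $\ac(z)=h(z)(v(z))$.
Put $v(0)=\kappa$ and $\ac(0)=0$.
For $j\in J$, put $\chi_j(z)=h(z)(j)$.
Define
\[
\A^+=(\A,\R,v,\ac,(\chi_j)_{j\in J}).
\]
The map $h$ itself is not part of this structure.

Each $\chi_j$ is a homomorphism, hence a leading term map.
The pair $(v,\ac)$ is also a leading term map, with $|\cdot|$ given by $v$ in the reverse order: the leading terms of $u$ and $w$ determine that of $u+w$ unless they cancel, and in that case $v(u+w)>v(u)$.
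For a tuple $z$, we write $\rho(z)$ for the list of all $v(z_i)$, all $\ac(z_i)$, and all $\chi_j(z_i)$ with $j$ in some finite subset of $J$.

\subsection{Quantifier elimination}

Consider formulas of the form
\begin{equation}\label{eq:normal}
\exists z\,\bigl(C(x,z)\wedge\psi(\rho(z),\xi)\bigr),
\end{equation}
where $C$ is a pp-formula and $\psi$ is an $\R$-formula.
Call such a formula \emph{special} if $C(0)$ is finite.

\begin{lem}\label{lem:special}
Every formula \eqref{eq:normal} is equivalent in $\A^+$ to a finite disjunction of special formulas.
\end{lem}

\begin{proof}
Split into cases according to which $z_i$ vanish, and absorb the vanishing variables into $C$.
We may thus assume that $\psi$ implies $z_i\ne0$ for all $i\le n$.
Put $H=C(0)$ and $N=N(H)$.
Choose a finite set $\Lambda$ of nonzero homogeneous elements of $N$ which contains generators of $N\cap\Z^S$ for every $S\subseteq\{1,\dots,n\}$.

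Let $J_0\subseteq J$ be the finite set used in $\rho$.
A candidate $r$ for $\rho(z)$ consists of elements $\gamma_i<\kappa$, $c_i\in\T\setminus\{0\}$, and $c_{ij}\in\T$ for $j\in J_0$.
For $\lambda\in\Lambda$, put $\gamma_\lambda=\min\{\gamma_i\mid\lambda_i\ne0\}$.
Consider the following conditions on $r$ and a tuple $(w_\lambda)_{\lambda\in\Lambda}$:
\begin{enumerate}
\item[(a)] $\chi_j(w_\lambda)=\sum_i\lambda_ic_{ij}$ for all $j\in J_0$;
\item[(b)] $v(w_\lambda)\ge\gamma_\lambda$ and $h(w_\lambda)(\gamma_\lambda)=\sum_{i:\,\gamma_i=\gamma_\lambda}\lambda_ic_i$.
\end{enumerate}
When $v(w_\lambda)\ge\gamma_\lambda$, the coordinate $h(w_\lambda)(\gamma_\lambda)$ is $\ac(w_\lambda)$ or $0$, according to whether equality holds.
So these conditions, together with the requirement that $r$ be a candidate, form an $\R$-formula $\Phi(r,\rho(w))$.

\begin{clm}
There is $z\in C(x)$ with $\rho(z)=r$ if and only if there is $z^0\in C(x)$ such that $\Phi(r,\rho(w))$ holds for $w_\lambda=\lambda(z^0)$.
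\end{clm}

For the forward direction take $z^0=z$.
Conversely, let $z^0$ be given.
We construct $d\in(\T^{J\sqcup\kappa})^n$ one coordinate at a time.

Fix $\gamma<\kappa$ and put $S=\{i\mid\gamma_i\ge\gamma\}$.
Define a homomorphism $\Z^S\to\T$ by sending the $i$-th basis vector to $c_i$ if $\gamma_i=\gamma$, and to $0$ if $\gamma_i>\gamma$.
Define a homomorphism $N\to\T$ by $\lambda\mapsto\sum_i\lambda_ih(z_i^0)(\gamma)$.
If $\lambda\in\Lambda$ is supported in $S$, then $\gamma\le\gamma_\lambda$, so by (b) the two homomorphisms agree on $\lambda$.
Hence they agree on $N\cap\Z^S$ and have a common extension to $\Z^n$.
Let $d_i(\gamma)$ be its value on the $i$-th basis vector.
Finally put $d_i(j)=c_{ij}$ for $j\in J_0$, and $d_i(j)=\chi_j(z^0_i)$ for $j\in J\setminus J_0$.

By construction and by (a), the tuple $d-h(z^0)$ is annihilated by $N$.
Lemma~\ref{lem:generic}(2) gives $u\in H$ such that $h(z^0+u)$ agrees with $d$ on $J$ and on all coordinates up to $\max_i\gamma_i$.
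Then $z^0+u\in C(x)$ and $\rho(z^0+u)=r$.
This proves the claim.

Let $C'(x,w)$ be the pp-formula $\exists z^0\,(C(x,z^0)\wedge\bigwedge_{\lambda\in\Lambda} w_\lambda=\lambda(z^0))$.
By the claim, \eqref{eq:normal} is equivalent to
\[
\exists w\,\Bigl(C'(x,w)\wedge\exists r\,\bigl(\psi(r,\xi)\wedge\Phi(r,\rho(w))\bigr)\Bigr).
\]
This is special, because every $\lambda(H)$ with $\lambda\in\Lambda$ is finite.
\end{proof}

\begin{prop}\label{prop:QEmod}
Every formula is equivalent in $\A^+$ to a finite disjunction of special formulas.
\end{prop}

\begin{proof}
Atomic formulas are equivalent to special ones.
Special formulas are closed under conjunction and under existential quantifiers over $\R$.
An existential quantifier over $\A$ can be absorbed into $C$, and Lemma~\ref{lem:special} then applies.

It remains to negate a special formula \eqref{eq:normal}.
Let $m=|C(0)|$.
The negation holds if and only if either $C(x)$ is empty, or $C(x)$ contains $m$ distinct tuples at which $\psi$ fails.
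The first alternative says $v(q(x))\ne\kappa$ for a suitable pp-definable homomorphism $q$, so it is special.
For the second, quantify over the $m$ tuples and their differences, and express distinctness using $v$.
The result is again special.
\end{proof}

\subsection{Distality}

\begin{thm}\label{thm:modules}
The structure $\A^+$ is distal.
Hence every abelian structure, and in particular every module, has a distal expansion.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:QEmod}, it suffices to treat a special formula
\[
\varphi(x,\xi;y,\eta):=\exists z\,\bigl(C(x,y,z)\wedge\psi(\rho(z),\xi,\eta)\bigr).
\]
The finite group $F=C(0,0)$ lies in $\A_0$.
So finitely many of the characters $\chi_j$, applied to the coordinates, separate its points.
They then separate the points of every coset of $F$.
Using the lexicographic order on a power of $\Q$, we obtain a definable linear order on each such coset.
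Thus every element of $F$ is definable.
Also, there is a definable function $\sigma(x,y)$ which selects an element of $C(x,y)$ when this set is nonempty, and is $0$ otherwise.

Let $\delta(x,y)$ say that $C(x,y)\ne\emptyset$.
It has the form $v(q(x,0)+q(0,y))=\kappa$ for a homomorphism $q$, so it is distal by Proposition~\ref{prop:criterion}.
Put
\begin{align*}
\alpha&:=\delta(x,y_0)\vee\neg\delta(x,y),\\
\beta&:=\delta(x,y_0)\wedge\delta(0,y-y_0')\wedge\bigvee_{f\in F}\psi\bigl(\rho(\sigma(x,y_0)+\sigma(0,y-y_0')+f),\xi,\eta\bigr).
\end{align*}
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:closure}, these are distal as formulas in $(x,\xi,y_0;y,\eta,y_0')$.

Suppose that $y_0=y_0'$ and $\alpha$ holds.
If $\delta(x,y_0)$ holds, then $C(x,y)=C(x,y_0)+C(0,y-y_0)$, so $\varphi\leftrightarrow\beta$.
Otherwise both $\varphi$ and $\beta$ are false.
Given $a$ and $B$, choose $y_0$ from $B$ so that $\delta(a,y_0)$ holds if this is possible, and arbitrarily if not.
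Then $\alpha$ holds for all elements of $B$, and Lemma~\ref{lem:closure}(3) applies.
\end{proof}

\begin{cor}
Every group with additional structure whose theory is stable and one-based has a distal expansion.
\end{cor}

\begin{proof}
Let $G$ be a sufficiently saturated such group, and allow parameters from $G$.
By Hrushovski and Pillay \cite{HP}, $G$ has a definable abelian subgroup $A$ of finite index, and every definable subset of $A^n$ is a Boolean combination of cosets of definable subgroups.
Let $\A_0$ be $A$ equipped with all these subgroups.
Identifying $G$ with finitely many copies of $A$, we see that $G$ is definable with parameters in $\A_0$.
The same formulas define an elementary extension of $G$ in $\A^+$.
Its full induced structure is distal by Theorem~\ref{thm:modules} and Remark~\ref{rmk:basic}.
\end{proof}

\section{A one-based theory with no distal expansion}
\label{chp:Neg}

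The construction of Chapter~\ref{chp:Mod} enlarges the given structure.
This is of no help on a definable family of finite sets, since such sets do not grow in elementary extensions.
We show that these families give a new obstruction to distality.

Shelah and Simon \cite{SS} constructed stable theories with no NIP expansion by a linear order, but a distal structure need not define an order on its universe.
Our argument is closer in spirit to the counting proof that cubic graphs have unbounded twin-width \cite{BGKTW}.

\subsection{Ordering a finite set}

An \emph{instance} of a finite set $\Psi$ of formulas $\psi(x;z)$ is a set $\psi(M;c)$ with $\psi\in\Psi$ and $c\in M^z$.

\begin{lem}\label{lem:order}
Let $M$ be distal and $x$ a tuple of variables.
There are a finite set $\Psi$ of formulas and a constant $c$ with the following property.
Every finite $X\subseteq M^x$ of size $n\ge4$ has a linear order in which each interval is the intersection of $X$ with a union of at most $(\log n)^c$ instances of $\Psi$.
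\end{lem}

\begin{proof}
Let $\Theta$ witness the distality of $x=y$.
Its instances have finite VC dimension.
By the $\varepsilon$-net theorem \cite{HW}, there is $m$ such that every nonempty finite $S\subseteq M^x$ has a subset $B$ of size at most $m$ meeting every instance that contains more than half of $S$.

Let $|S|\ge2$.
The cells for $x=y$ over $B$ cover $S$, and their number is at most a constant $m'\geq2$.
Each is a singleton or is disjoint from $B$, so each contains at most half of $S$.
One of them contains at least $|S|/m'$ points of $S$.
This cell splits $S$ into two nonempty parts, each of size at most $(1-1/m')|S|$.

Starting from $X$, split repeatedly until only singletons remain.
This gives a binary tree of depth $O(\log n)$.
Order $X$ by the left-to-right order of the leaves.
Every interval is a union of $O(\log n)$ nodes.
Every node is cut out of $X$ by $O(\log n)$ instances of $\Theta$ and their complements.

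Now apply distality to the formulas in $\Theta$, and let $\Psi$ define the intersections of the resulting cells.
An intersection of $k\geq1$ instances of $\Theta$ and their complements is the union of the cells it contains.
So it is a union of $O(k^a)$ instances of $\Psi$, for a constant $a$.
\end{proof}

\subsection{Counting definable functions}

\begin{thm}\label{thm:count}
Let $M$ be distal.
Let $(X_e)_e$ be a definable family of sets, and let $f_{1,e},\dots,f_{k,e}:X_e\to X_e$ be definable families of functions.
For every $\varepsilon>0$ and all sufficiently large $n$, the structures $(X_e;f_{1,e},\dots,f_{k,e})$ with $|X_e|=n$ fall into at most $n^{\varepsilon n}$ isomorphism classes.
\end{thm}

\begin{proof}
Identify each $X_e$ of size $n$ with $\{0,\dots,n-1\}$ by the order from Lemma~\ref{lem:order}.
It suffices to show, for one family $f_e$, that the resulting functions on $\{0,\dots,n-1\}$ can be encoded with $o(n\log n)$ bits.
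The decoding must not depend on $e$.

The relation $f_e(X_e\cap\Delta)\cap\Delta'\ne\emptyset$ between instances $\Delta,\Delta'$ of $\Psi$ is definable, uniformly in $e$.
By the polynomial bound on the number of types, there is an integer $d\geq1$ such that for every $e$ and any $m\ge2$ instances $\Delta'_1,\dots,\Delta'_m$, the set
\begin{equation}\label{eq:trace}
\{i\le m\mid f_e(X_e\cap\Delta)\cap\Delta_i'\ne\emptyset\}
\end{equation}
takes at most $m^d$ values as $\Delta$ varies.

Fix an integer $s>d+1$, and put
\[
q=\lceil n^{1/s}\rceil,\qquad\lambda=\lceil(\log n)^c\rceil,\qquad\ell=\lambda\lceil\log n\rceil .
\]
Write $X=X_e$ and $f=f_e$, and expand each value of $f$ in base $q$ with $s$ digits.
We encode the digits in stages, beginning with the most significant.

Suppose that $j\le s-d-2$ and that the first $j$ digits of every $f(x)$ are known.
A \emph{block} is the set of elements of $X$ with a given string of first $j$ digits.
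There are at most $q^j$ blocks, and $f^{-1}(I)$ is known for each block $I$.
The next digit divides $I$ into intervals $I_0,\dots,I_{q-1}$, some of which may be empty.

For an instance $\Delta$ of $\Psi$, define its \emph{palette} in $I$ to be
\[
\{i<q\mid f(X\cap\Delta)\cap I_i\ne\emptyset\}.
\]
Each $I_i$ is cut out by at most $\lambda$ instances.
So the bound on \eqref{eq:trace} shows that there are at most $(q\lambda)^d$ palettes in $I$.

Divide $f^{-1}(I)$, in increasing order, into \emph{runs} of $\ell$ elements, the last one possibly shorter.
The decoder knows these runs.
Each run is the intersection of $f^{-1}(I)$ with an interval of $X$.
Hence the set of next digits of $f$ on a run is a union of at most $\lambda$ palettes.
This set also has at most $\ell$ elements.
We record three things.
\begin{enumerate}
\item For each block, the list of its palettes, padded to length $(q\lambda)^d$. This takes at most $q^j(q\lambda)^dq\le q^{s-1}\lambda^d=o(n)$ bits.
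\item For each run, the positions in that list of $\lambda$ palettes whose union is its set of next digits. There are at most $n/\ell+q^j$ runs, so this takes $O((n/\ell+q^j)\lambda\log n)=O(n)$ bits.
\item For each $x$, the position of the next digit of $f(x)$ in the set belonging to its run. This takes $n\lceil\log\ell\rceil=O(n\log\log n)$ bits.
\end{enumerate}
These data determine the next digit of every $f(x)$.

After these stages, $d+1$ digits of each value remain, and we record them directly.
The total length is at most
\[
O(n\log\log n)+(d+1)n\lceil\log q\rceil=\Bigl(\frac{d+1}{s}+o(1)\Bigr)n\log n .
\]
Since $s$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\subsection{The example}

A relation $P\subseteq X\times Y$ has the \emph{strong Erd\H{o}s--Hajnal property} if there is $\delta>0$ such that all finite $A\subseteq X$ and $B\subseteq Y$ have subsets $A'$ and $B'$, of sizes at least $\delta|A|$ and $\delta|B|$, with $A'\times B'$ contained in $P$ or disjoint from $P$.
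Every relation definable with parameters in a distal structure has this property \cite{CSt}.

Say that a set with two permutations $\sigma,\tau$ has \emph{girth greater than $g$} if no nontrivial reduced word in $\sigma^{\pm1},\tau^{\pm1}$ of length at most $g$ has a fixed point.

\begin{lem}\label{lem:many}
For every $g$ there are arbitrarily large $n$ for which there are at least $n^{n/2}$ nonisomorphic $n$-element sets with two permutations of girth greater than $g$.
\end{lem}

\begin{proof}
The free group is residually finite.
So there are a finite group $\Gamma$ and $a,b\in\Gamma$ satisfying no nontrivial reduced relation of length at most $g$.
On $\Gamma\times\{1,\dots,m\}$, put
\[
\sigma(\gamma,i)=(a\gamma,\pi_\gamma(i)),\qquad\tau(\gamma,i)=(b\gamma,\pi'_\gamma(i)),
\]
where the $\pi_\gamma,\pi'_\gamma$ are arbitrary permutations.
All these structures have girth greater than $g$.
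With $n=m|\Gamma|$, the number of isomorphism classes among them is at least
\[
\frac{(m!)^{2|\Gamma|}}{n!}\ge\frac{(m/3)^{2n}}{n^n}=\Bigl(\frac{n}{9|\Gamma|^2}\Bigr)^n .
\]
This is at least $n^{n/2}$ for large $m$.
\end{proof}

Choose $n_1<n_2<\cdots$ so that $n_g$ is as in Lemma~\ref{lem:many} for $g$.
Let $M_0$ be the disjoint union, over all $g$, of one copy of each $n_g$-element structure of girth greater than $g$.
Equip $M_0$ with $\sigma$, $\tau$, and the equivalence relation $E$ whose classes are these copies.

\begin{thm}
The theory of $M_0$ is $\omega$-stable and one-based, and all its definable relations have the strong Erd\H{o}s--Hajnal property.
It has no distal expansion.
\end{thm}

\begin{proof}
Every model of the theory has at least $n_g^{n_g/2}$ nonisomorphic $E$-classes of size $n_g$, for every $g$.
The $E$-classes form a definable family.
So Theorem~\ref{thm:count} shows that no expansion of any model is distal.

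For the other assertions, name $\sigma^{-1}$, $\tau^{-1}$, and the elements of $M_0$.
In $M_0$ there are only finitely many classes of each size, and each nontrivial reduced word has only finitely many fixed points.
Hence in an $\aleph_0$-saturated model the elements outside $M_0$ form infinitely many $E$-classes, each of which is a union of infinitely many free orbits of the free group.
The isomorphisms between finitely generated substructures of two such models therefore form a back-and-forth system.
This gives quantifier elimination.

Every formula is thus a Boolean combination of formulas in one variable and formulas
\[
x_i=w(x_j),\qquad x_i/E=x_j/E,
\]
where $w$ is a word.
There are only countably many $1$-types over a countable set, so the theory is $\omega$-stable.
The displayed formulas are equations between definable unary functions.
Any two instances of one of them are equal or disjoint, so the theory is weakly normal, that is, one-based \cite{HP}.

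Finally, embed $M_0$ and $M_0/E$ in $\Q$ as sets.
Given a formula $\varphi(x;y)$, send each tuple to the list consisting of its entries, the finitely many relevant values of unary functions, and the relevant truth values of formulas in one variable.
This map is injective, and it identifies $\varphi$ with a restriction of a relation definable with parameters in $(\Q;<)$.
So $\varphi$ has the strong Erd\H{o}s--Hajnal property in $M_0$.
The property, with the same $\delta$, passes to every model and to every instance of $\varphi$ obtained by fixing parameters.
\end{proof}

The example depends on a definable family of finite sets of unbounded size.
We do not know whether it is necessary to have such a family.

\begin{qst}
Does every one-based stable theory without the finite cover property have a distal expansion?
\end{qst}

Theorem~\ref{thm:OAG} is uniform over all ordered abelian groups, whereas Theorem~\ref{thm:modules} treats one module at a time.

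\begin{qst}
For which rings does the class of all finite modules have a distal expansion?
\end{qst}

\end{document}
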